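\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Ome}{\Omega}
\newcommand{\pinf}{\partial_\infty}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{fact}{Fact}
\numberwithin{equation}{section}

\begin{document}
\title{The asymptotic Plateau problem for $f$-extremal domains in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider unbounded domains of $\h^n$ carrying a bounded positive solution of $\Delta u+f(u)=0$ with zero Dirichlet data and constant Neumann data, for a class of nonlinearities that contains the Allen--Cahn one. We solve the asymptotic Plateau problem for these domains. If the Neumann constant lies in a certain open interval, every regular open proper subset of the sphere at infinity is spanned by a solution. Its boundary is regular for $n\le 6$, and off a set of codimension seven in general. Outside this interval, no such subset is spanned.

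We also classify, in every dimension, the solutions that are epigraphs continuous up to infinity. There is exactly one for each continuous function at infinity and each Neumann constant in the interval. Hence the classification of Berestycki--Caffarelli--Nirenberg type known in $\h^2$ fails in $\h^n$ for all $n\ge3$ and all $f$ in the class, even among domains diffeomorphic to a half-space.
\end{abstract}

\section{Introduction}

A domain $\Ome$ of a Riemannian manifold is called $f$-extremal if the equation $\Delta u+f(u)=0$ has a positive solution in $\Ome$ that vanishes on $\partial\Ome$ and has constant normal derivative there. This is an overdetermined elliptic problem (OEP), and the question is which domains can occur. Serrin~\cite{Se} showed that the bounded ones in $\R^n$ are balls. For unbounded domains, the subject has been guided by a statement of Berestycki, Caffarelli and Nirenberg~\cite{BCN}.

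\medskip

\textbf{BCN conjecture.} Up to passing to the complement, balls, half-spaces and round cylinders are the only smooth domains of $\R^n$ with connected complement on which the OEP has a bounded solution.

\medskip

Sicbaldi~\cite{Si} disproved it for $n\ge3$. In the plane, Ros, Ruiz and Sicbaldi proved it for unbounded boundaries and nonzero Neumann data~\cite{RRS}, and found exterior counterexamples~\cite{RRS2}. The case treated in~\cite{BCN} was that of epigraphs. These are half-spaces under various assumptions \cite{BCN,FV,WW}, while del Pino, Pacard and Wei~\cite{dPPW} built nonflat ones for $n\ge9$.

Espinar and Mao~\cite{EM} asked what becomes of the conjecture in the hyperbolic space. Espinar, Farina and Mazet~\cite{EFM} studied, for non-increasing $f$, bounded solutions with a limit $C$ far from the boundary. We consider their problem in the form
\begin{equation}\label{oep}
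\left\{
\begin{array}{ll}
\Delta u+f(u)=0&\text{in }\Ome,\\
0<u<C&\text{in }\Ome,\\
u=0&\text{on }\partial\Ome,\\
u(p)\to C&\text{uniformly as }d(p,\partial\Ome)\to+\infty,\\
|\nabla u|=a&\text{on }\partial\Ome .
\end{array}\right.
\end{equation}
From now on, an $f$-extremal domain is a connected open set $\Ome\subset\h^n$, $n\ge2$, with nonempty $C^2$ boundary, on which \eqref{oep} has a solution $u\in C^2(\Ome)\cap C^1(\overline\Ome)$ for some $a\geq0$. Throughout the paper we assume that
\begin{align}
&f\text{ is Lipschitz on }[0,C],\quad f>0\text{ on }(0,C),\quad f(C)=0,\tag{H1}\label{h1}\\
&f\text{ is non-increasing on }[C-\eta,C]\text{ for some }\eta\in(0,C).\tag{H2}\label{h2}
\end{align}
This covers the non-increasing Lipschitz functions whose first zero is $C$, and also $f(u)=u-u^3$.

The results of \cite{EM,EFM} are rigidity theorems. For instance, if $\Ome$ meets $\pinf\h^n$ in a hemisphere and $\partial\Ome$ meets it in the equator, then $\partial\Ome$ is equidistant to a hyperplane. In $\h^2$, an $f$-extremal domain with connected complement is bounded by a curve of constant curvature. In the other direction, Dai, Sicbaldi and Zhang~\cite{DSZ} obtained non-round exterior domains by bifurcation, for $f(u)=u^p-u$. These works leave two questions open: which sets at infinity occur, and when does the set at infinity determine the domain?

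We show that \eqref{oep} admits a full Plateau theory. There are numbers $0\le a_-<a_+<\infty$, depending on $n$ and $f$, with the following properties.
\begin{itemize}
\item If $a\in(a_-,a_+)$, every nonempty regular open set $A\subsetneq\pinf\h^n$ is spanned by a solution having all the symmetries of $A$ (Theorem~\ref{th:exist}). Nothing is assumed on $\partial A$. If $a\notin(a_-,a_+)$, no such set is spanned (Theorem~\ref{th:nec}).
\item If $A$ is bounded by a continuous radial graph, the solution is unique, it is regular in every dimension, and its domain is an epigraph (Theorem~\ref{th:epi}). This classifies the $f$-extremal epigraphs that are continuous up to infinity. The hemisphere theorem of~\cite{EFM} corresponds to a constant graph.
\end{itemize}
So for $n\ge3$ the finite list valid in $\h^2$ is replaced by an infinite dimensional family (Corollary~\ref{cor:bcn}). For a general set $A$ we do not claim uniqueness, and for $n\ge7$ we do not exclude a singular set of dimension $n-7$.

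The corresponding theory for minimal and constant mean curvature hypersurfaces is due to Anderson~\cite{An}, Hardt and Lin~\cite{HL}, Tonegawa~\cite{To}, Guan and Spruck~\cite{GS}, and Ripoll and Telichevesky~\cite{RT}. Our existence proof follows Anderson's scheme of minimizing between invariant barriers. Pisante and Ponsiglione~\cite{PP} used this scheme for entire solutions of the Allen--Cahn equation, whose invariant solutions were studied by Birindelli and Mazzeo~\cite{BM}. Sliding by hyperbolic translations is taken from~\cite{EFM}.

Section~\ref{sec:prel} fixes the notation and states the results on free boundaries that we use. In Section~\ref{sec:data} we find the interval $(a_-,a_+)$ and show that it cannot be enlarged. The existence theorem is proved in Section~\ref{sec:exist}, and the last section deals with epigraphs.

\section{Preliminaries}\label{sec:prel}

\subsection{The ideal boundary}

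We use the half-space model $\{x_n>0\}$ with the metric $|dx|^2/x_n^2$. Then $\pinf\h^n=\R^{n-1}\cup\{\infty\}$, and the dilations $p\mapsto\lambda p$ are hyperbolic translations. The symbols $\nabla$ and $\Delta$ refer to the hyperbolic metric, and $D$ is the Euclidean gradient. For $E\subset\h^n$, $\pinf E$ is the set of accumulation points of $E$ in $\pinf\h^n$. For an open set $\Ome$ we put
$$
I(\Ome)=\pinf\h^n\setminus\pinf(\h^n\setminus\Ome).
$$
If $p$ tends to a point of $I(\Ome)$, then eventually $p\in\Ome$, and $d(p,\partial\Ome)\to\infty$.

\begin{defn}
A set $A\subset\pinf\h^n$ is \textbf{admissible} if it is the interior of its closure and is neither empty nor the whole sphere. An open set $\Ome\subset\h^n$ \textbf{spans} $A$ if $\pinf\Ome=\overline A$ and $\pinf(\partial\Ome)=\partial A$.
\end{defn}

Ideal points have arbitrarily small neighborhoods whose intersection with $\h^n$ is connected. Hence $\Ome$ spans an admissible set $A$ if and only if $A\subset I(\Ome)$ and $\pinf\Ome\subset\overline A$.

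A \emph{cap} is one of the two open sets into which a totally geodesic hyperplane divides $\pinf\h^n$. For a cap $B$, let $s_B$ be the signed distance to this hyperplane, positive on the side of $B$. Then $\Delta s_B=(n-1)\tanh s_B$, and $B\subset B'$ implies $s_B\le s_{B'}$. The function $s_B$ tends to $+\infty$ at the points of $B$ and to $-\infty$ at the ideal points outside $\overline B$. For $B_t=\{x\in\R^{n-1}:|x|<e^t\}$ we have
\begin{equation}\label{eq:s}
\sinh s_{B_t}(p)=\frac{e^t-e^{-t}|p|^2}{2p_n}.
\end{equation}

\subsection{Minimizers}

Let $a>0$ and $F(t)=\int_0^{\min(t,C)}f$. For a geodesic ball $O$ and a non-negative $v\in H^1(O)$, set
$$
J_O(v)=\int_O\Big(\frac12|\nabla v|^2+\frac{a^2}2\mathbf 1_{\{v>0\}}-F(v)\Big).
$$
A function $0\le u\le C$ \emph{minimizes in $O$} if $J_O(u)\le J_O(v)$ for all non-negative $v\in u+H^1_0(O)$. Truncation at $C$ does not increase $J_O$, so it suffices to test with $v\le C$. An \emph{entire minimizer} is a function $u:\h^n\to[0,C)$ that minimizes in every ball.

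Minimizers are covered by the theory of almost minimizers of the Alt--Caffarelli functional. Indeed, put $\hat u=x_n^{1-n/2}u$. Up to a boundary term,
$$
2J(u)=E(\hat u)+\int G(x,\hat u)\,dx,\qquad E(\hat u)=\int\big(|D\hat u|^2+a^2x_n^{-n}\mathbf 1_{\{\hat u>0\}}\big)dx,
$$
with $G$ locally Lipschitz. Let $\hat v$ be a competitor in a small Euclidean ball of radius $r$, truncated so that $0\le\hat v\le\sup\hat u$. Minimality and the inequalities of Cauchy--Schwarz and Poincar\'e give
$$
E(\hat u)\le E(\hat v)+\kappa\int|\hat u-\hat v|\le E(\hat v)+\kappa' r\big(E(\hat u)+E(\hat v)\big).
$$
Thus $E(\hat u)\le(1+3\kappa' r)E(\hat v)$ for small $r$, which is almost minimality. We may therefore use the following results of David and Toro~\cite{DT} and of David, Engelstein and Toro~\cite{DET}. The passage from $C^{1,\beta}$ to $C^{2,\beta}$ is made by the hodograph transform~\cite{KN} and Schauder estimates.

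\medskip

(M1) A minimizer $u$ is locally Lipschitz, with bounds depending only on $n$, $f$, $a$ and the distance to $\partial O$. It solves $\Delta u+f(u)=0$ in $\{u>0\}$.

(M2) Let $p\in\partial\{u>0\}$, normalized so that $p_n=1$, and let $u_r(x)=u(p+rx)/r$. Every sequence $r_j\to0$ has a subsequence along which $u_{r_j}$ converges locally uniformly. The limit $u_0$, called a \emph{blow-up}, is a nonzero $1$-homogeneous minimizer of $\int|Dv|^2+a^2\mathbf 1_{\{v>0\}}$ in $\R^n$.

(M3) The point $p$ is \emph{regular} if some blow-up is $a\langle x,e\rangle_+$ with $|e|=1$. Near such a point, $\{u>0\}$ is a $C^{2,\beta}$ domain, $u$ is $C^{2,\beta}$ up to its boundary, and $|\nabla u|=a$ there. Suppose that minimizers, or rescalings $u_{r_j}$, converge locally uniformly. Then, near a regular point of the limit, their free boundaries are eventually regular, and both the free boundaries and the functions converge in $C^2$.

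(M4) The other points of $\partial\{u>0\}$ are \emph{singular}. They form a closed set, which is empty if $n<k^*$ and has Hausdorff dimension at most $n-k^*$ otherwise. The same holds for $u_0$.

\medskip

Here $k^*$ is the first dimension with a nonflat minimizing cone. One has $5\le k^*\le7$ by \cite{JS,DJ}, and $k^*=7$ by the recent preprint~\cite{OA}; see also~\cite{FR}. The dimensions quoted in the introduction use this value, but our proofs do not depend on it. We also need some classical properties of minimizing cones \cite{AC,Ve,ESV}.

\medskip

(M5) The set $\{u_0>0\}$ is connected, its complement has positive measure, and $|Du_0|\le a$. The free boundary condition holds in the viscosity sense. In particular, for $|e|=1$, the inequality $u_0\le b\langle x,e\rangle_+$ forces $b\ge a$, and $u_0\ge b\langle x,e\rangle_+$ forces $b\le a$.

\medskip

Minimizers satisfy the condition at infinity in \eqref{oep} automatically.

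\begin{lemma}\label{lem:limit}
Let $u$ be an entire minimizer and $\Ome=\{u>0\}$. Then $u(p)\to C$ uniformly as $d(p,\partial\Ome)\to\infty$ with $p\in\Ome$.
\end{lemma}

\begin{proof}
Let $m$ be the corresponding lower limit, attained along a sequence $p_j$. Move $p_j$ to a fixed point by an isometry. A subsequence of the resulting functions $u_j$ converges in $C^2_{loc}$ to a solution of the equation on $\h^n$. This limit is superharmonic and attains its minimum $m$, so it is constant and $f(m)=0$. By \eqref{h1}, $m=0$ or $m=C$.

Suppose $m=0$. Let $0\le\zeta\le1$ be smooth, equal to $0$ on a ball $O'$ and to $1$ outside a larger ball $O$. Since $0<u_j\to0$ in $C^1(\overline O)$, we get $J_O(\zeta u_j)\le J_O(u_j)-\frac{a^2}2|O'|+o(1)$. This contradicts minimality.
\end{proof}

\section{The admissible Neumann data}\label{sec:data}

In this section, an \emph{$a$-solution} is either a solution of \eqref{oep} on an $f$-extremal domain, extended by zero, or a nonzero entire minimizer. In the first case we call it \emph{classical}. The last assertion of (M5) clearly holds for the blow-ups of classical solutions too. Since $f(0)\ge0$, every $a$-solution satisfies $\Delta u+f(u)\ge0$ on $\h^n$ in the sense of distributions. To see this, apply Kato's inequality to $(u-\epsilon)_+$ and let $\epsilon\to0$.

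\subsection{A maximum principle}

Let $u_i$ be an $a_i$-solution and $\Ome_i=\{u_i>0\}$, for $i=1,2$.

\begin{lemma}\label{lem:touch}
Assume that $a_1\ge a_2$, that $u_1\le u_2$, and that one of the two solutions is classical. If $u_1(p)=u_2(p)$ for some $p\in\overline{\Ome_1}$, then $\Ome_1$ and $\Ome_2$ have a common connected component.
\end{lemma}

\begin{proof}
Let $L$ be the Lipschitz constant of $f$. In $\Ome_2$, the function $w=u_2-u_1\ge0$ satisfies $\Delta w\le Lw$. If $w$ vanishes at a point of $\Ome_2$, it vanishes on a whole component of $\Ome_2$, which is then a component of $\Ome_1\subset\Ome_2$.

Otherwise $w>0$ in $\Ome_2$, and $p\in\partial\Ome_1\cap\partial\Ome_2$. The domain of the classical solution contains a ball tangent at $p$, with inner normal $e$, and this ball lies in $\Ome_2$. Hopf's barrier gives $\epsilon>0$ such that the blow-ups at $p$, taken along a common sequence, satisfy
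$$
(u_2)_0\ge(u_1)_0+\epsilon\langle x,e\rangle_+ .
$$
If $u_2$ is classical, then $(u_1)_0\le(a_2-\epsilon)\langle x,e\rangle_+$. If $u_1$ is classical, then $(u_2)_0\ge(a_1+\epsilon)\langle x,e\rangle_+$. Since $a_1\ge a_2$, both inequalities contradict (M5).
\end{proof}

\subsection{Sliding by hyperbolic translations}

\begin{lemma}\label{lem:slide}
Assume that $a_1\ge a_2$, and that one of the two solutions is classical with unbounded domain. Suppose that, in some half-space model, $\infty\notin\pinf\Ome_1$ and
$$
K:=\{0\}\cup\bigcup_{0<\lambda\le1}\lambda\,\pinf\Ome_1\ \subset\ I(\Ome_2).
$$
Then $u_1\le u_2$.
\end{lemma}

\begin{proof}
For $0<\lambda\le1$, let $v_\lambda(p)=u_1(p/\lambda)$. The set $\Ome_1$ is bounded in the Euclidean sense, and $u_2$ tends to $C$ at every point of the compact set $K$. Hence
$$
Q=\Big\{p\in\bigcup_{0<\lambda\le1}\lambda\overline{\Ome_1}\ :\ u_2(p)\le C-\eta\Big\}
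$$
is a compact subset of $\h^n$.

\begin{fact}
If $v_\lambda\le u_2$ on $Q$, then $v_\lambda\le u_2$ everywhere.
\end{fact}

Indeed, on the open set $\{v_\lambda>u_2\}\subset\lambda\Ome_1\setminus Q$, both functions take values in $(C-\eta,C)$. By \eqref{h2}, $v_\lambda-u_2$ is subharmonic there. It vanishes on the boundary of this set, and it tends to $0$ at its ideal points, which belong to $K$. By the maximum principle, the set is empty.

For small $\lambda$, $v_\lambda$ vanishes on $Q$, so $v_\lambda\le u_2$. Let $\lambda_0\in(0,1]$ be the largest number such that $v_\lambda\le u_2$ for all $\lambda\le\lambda_0$, and suppose $\lambda_0<1$. By the Fact, there are $\lambda_j\downarrow\lambda_0$ and $p_j\in Q$ with $v_{\lambda_j}(p_j)>u_2(p_j)$. A limit point $p$ of $(p_j)$ lies in $\lambda_0\overline{\Ome_1}$ and satisfies $v_{\lambda_0}(p)=u_2(p)$.

By Lemma~\ref{lem:touch}, $\lambda_0\Ome_1$ and $\Ome_2$ have a common component $\Ome'$. One of these two sets is connected and unbounded, so $\pinf\Ome'\ne\emptyset$. Each point of $\pinf\Ome'\subset K$ has a half-ball neighborhood contained in $\Ome_2$, and hence in $\Ome'$. So $\pinf\Ome'$ is open and closed in $\pinf\h^n$. This is impossible, because it does not contain $\infty$.
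\end{proof}

\subsection{Equidistant half-spaces}

A \emph{profile} starting at $c\in\R$ is a function $U\in C^2([c,\infty))$ such that
\begin{equation}\label{eq:ode}
U''+(n-1)\tanh(s)\,U'+f(U)=0,\qquad U(c)=0,\quad U'>0,\quad U(+\infty)=C.
\end{equation}
We extend it by zero for $s<c$. For every cap $B$, the function $U_B=U\circ s_B$ is a classical solution on $\{s_B>c\}$, with $a=U'(c)$.

\begin{proposition}\label{prop:profile}
For each $c\in\R$ there is exactly one profile starting at $c$, and it is Lipschitz. Its initial slope $a(c)$ defines an increasing homeomorphism from $\R$ onto an interval $(a_-,a_+)$, with $0\le a_-<a_+<\infty$.
\end{proposition}

\begin{proof}
The constant $C$ solves the differential equation. Since $f\ge0$, the function
$$
h_c(s)=C\int_c^s\cosh^{1-n}\Big/\int_c^\infty\cosh^{1-n}
$$
is a subsolution. So there is a solution with $U(c)=0$ and $h_c\le U\le C$, and $U<C$ by uniqueness for the Cauchy problem. The function $\cosh^{n-1}(s)U'(s)$ is non-increasing. If it were non-positive somewhere, $U$ could not tend to $C$. Hence $U$ is a profile.

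The same monotonicity shows that every profile is Lipschitz. Moreover, $U'\le C$ at some point of $[c,c+1]$. Integrating the equation back to $c$ gives $U'(c)\le e^{n-1}(C+\max f)$.

Let $U$ and $\tilde U$ be profiles starting at $c$ and $\tilde c$, with initial slopes $a\ge\tilde a$. Lemma~\ref{lem:slide} gives $U_{B_t}\le\tilde U_{B_0}$ for $t<0$. Letting $t\to0$, we get $U\le\tilde U$ and $c\ge\tilde c$. If $a=\tilde a$, we can exchange the two profiles, so they coincide. If $a>\tilde a$, the inequality $U\le\tilde U$ excludes $c=\tilde c$. This proves uniqueness and strict monotonicity.

Finally, let $c_j\to c$. Any limit of the corresponding profiles lies above $h_c$, so it is the profile starting at $c$. Hence $a(c_j)\to a(c)$.
\end{proof}

\begin{remark}
As $c\to\pm\infty$, $U(c+\cdot)$ converges to a solution of $V''\pm(n-1)V'+f(V)=0$. So $a_+$ is the Neumann constant of a solution outside a horoball, and $a_-$, when positive, is that of a solution inside a horoball. For example, let $n=3$ and $f(u)=(\mu^2-1)(1-u)$ with $\mu>1$. Then
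$$
U(s)=1-\frac{\cosh c}{\cosh s}\,e^{-\mu(s-c)},\qquad a(c)=\mu+\tanh c,\qquad a_\pm=\mu\pm1 .
$$
\end{remark}

\begin{theorem}\label{th:nec}
Let $u$ be an $a$-solution with $\Ome=\{u>0\}\neq\h^n$. If $I(\Ome)\ne\emptyset$, then $a>a_-$. If $\pinf\Ome\neq\pinf\h^n$, then $a<a_+$. In particular, if $\Ome$ spans an admissible set, then $a\in(a_-,a_+)$.
\end{theorem}

\begin{proof}
In the first case, choose the model so that $\overline{B_0}\subset I(\Ome)$. If $a\le a_-$, Lemma~\ref{lem:slide} gives $U_{B_0}\le u$ for every profile $U$. Then $\{s_{B_0}>c\}\subset\Ome$ for all $c$, so $\Ome=\h^n$, a contradiction.

In the second case, choose the model so that $\pinf\Ome\subset B_0$. If $a\ge a_+$, the same lemma gives $u\le U_{B_0}$ for every profile. Then $\Ome\subset\{s_{B_0}>c\}$ for all $c$, so $\Ome$ is empty, again a contradiction.
\end{proof}

\section{Existence of $f$-extremal domains}\label{sec:exist}

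In this section we fix $a=a(c)\in(a_-,a_+)$, and $U$ is the profile starting at $c$.

\subsection{A calibration}

The following is the classical argument by a field of extremals, adapted to the free boundary.

\begin{lemma}\label{lem:calib}
For every cap $B$, the function $U_B$ is an entire minimizer.
\end{lemma}

\begin{proof}
We may take $B=B_0$. By \eqref{eq:s}, for each $(p,z)\in\h^n\times[0,C)$ there is exactly one $t$ with $s_{B_t}(p)\ge c$ and $U_{B_t}(p)=z$. For this $t$, put $\xi(p,z)=U'(s_{B_t}(p))\nabla s_{B_t}(p)$. The field $\xi$ is $C^1$ and $|\xi(p,0)|=a$. The equation satisfied by $U_{B_t}$ reads
$$
\dive_p\xi+\langle\partial_z\xi,\xi\rangle+f(z)=0 .
$$
So $Z(p,z)=\int_0^z\xi(p,z')\,dz'$ satisfies $\dive_pZ=\frac12(a^2-|\xi|^2)-F(z)$. If $v\in H^1(O)$ takes values in a compact subset of $[0,C)$, then
$$
\dive\big(Z(\cdot,v)\big)=\langle\xi(\cdot,v),\nabla v\rangle+\tfrac12\big(a^2-|\xi(\cdot,v)|^2\big)-F(v).
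$$
This vanishes almost everywhere on $\{v=0\}$. Therefore
$$
J_O(v)=\int_{\partial O}\langle Z(\cdot,v),\nu\rangle+\frac12\int_{O\cap\{v>0\}}|\nabla v-\xi(\cdot,v)|^2 .
$$
The first term depends only on the boundary values of $v$, and the second vanishes for $v=U_B$. A general competitor $v\le C$ is handled by applying this to $\min(v,C')$ and letting $C'\uparrow C$.
\end{proof}

\subsection{The asymptotic Plateau problem}

\begin{theorem}\label{th:exist}
Let $a=a(c)\in(a_-,a_+)$. To every admissible set $A\subset\pinf\h^n$ one can associate an entire minimizer $u_A$ such that $\Ome_A=\{u_A>0\}$ spans $A$, and the following hold.
\begin{itemize}
\item[(i)] Outside a closed subset of $\partial\Ome_A$, the boundary is of class $C^{2,\beta}$ and $u_A$ solves \eqref{oep}. This subset is empty if $n<k^*$, and has dimension at most $n-k^*$ otherwise.
\item[(ii)] $\partial\Ome_A$ lies within distance $|c|$ of the convex hull of $\partial A$.
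\item[(iii)] If $A\subset A'$, then $u_A\le u_{A'}$. For every isometry $g$, $u_{gA}=u_A\circ g^{-1}$.
\end{itemize}
If $A$ is connected, one component of $\Ome_A$ spans $A$. For $n<k^*$, this component is an $f$-extremal domain.
\end{theorem}

\begin{proof}
Define, with $B$ ranging over caps,
$$
\underline u=\sup\{U_B:B\subset A\},\qquad \overline u=\inf\{U_B:B\supset A\}.
$$
Both families are nonempty, both functions are Lipschitz, and $\underline u\le\overline u<C$. Near each point of $A$ we have $\underline u>0$, and near each ideal point outside $\overline A$ we have $\overline u=0$. So the positivity set of any continuous function between $\underline u$ and $\overline u$ spans $A$.

\begin{fact}
For every geodesic ball $O$, there is a largest function $u_O\le\overline u$ that minimizes in $O$.
\end{fact}

We start from the identity
$$
J_O(\min(v_1,v_2))+J_O(\max(v_1,v_2))=J_O(v_1)+J_O(v_2).
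$$
It shows that if $v_1$ and $v_2$ minimize in $O$, with $v_1\le v_2$ on $\partial O$, then $\min(v_1,v_2)$ and $\max(v_1,v_2)$ minimize too.

Let $\mathcal M$ be the set of minimizers in $O$ with the boundary values of $\overline u$. By the direct method, it is nonempty and compact in $L^2(O)$. If $v\in\mathcal M$ and $B\supset A$, then $\min(v,U_B)\in\mathcal M$ by Lemma~\ref{lem:calib}. Since $\overline u$ is the infimum of countably many such $U_B$, we get $\min(v,\overline u)\in\mathcal M$.

Thus $\mathcal M'=\{v\in\mathcal M:v\le\overline u\}$ is nonempty, compact and stable under maxima. An element $u_O$ of $\mathcal M'$ with maximal integral is its largest element. If $v\le\overline u$ is any minimizer in $O$, then $\max(v,u_O)\in\mathcal M'$, so $v\le u_O$. This proves the Fact.

Applying the Fact to $U_B$ with $B\subset A$ gives $u_O\ge\underline u$. Applying it to $u_{O'}$ with $O'\supset O$ gives $u_{O'}\le u_O$ in $O$. Hence, along an increasing exhaustion by balls $O_j$, the functions $u_j=u_{O_j}$ decrease to a function $u_A$ with $\underline u\le u_A\le\overline u$. By (M1), the convergence is locally uniform and the gradients are locally bounded.

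Let us check that $u_A$ minimizes in each ball $O$. Let $v$ be a competitor, extended by $u_A$, and let $O'$ be a slightly larger ball. Take a smooth $0\le\zeta\le1$, equal to $0$ on $O$ and to $1$ near $\partial O'$. Comparing $u_j$ with $v+\zeta(u_j-u_A)$ in $O'$, we obtain
$$
J_O(u_A)\le\liminf_{j\to\infty} J_O(u_j)\le J_O(v)+\kappa|O'\setminus O|.
$$
Here $\kappa$ does not depend on $O'$ or $\zeta$, because $(u_j-u_A)\nabla\zeta\to0$ uniformly. Shrinking $O'$ to $O$ proves the claim.

So $u_A$ is an entire minimizer and $\Ome_A$ spans $A$. Item (i) follows from (M1)--(M4) and Lemma~\ref{lem:limit}. By the Fact, $u_A$ is the largest entire minimizer below $\overline u$. Since $\overline u$ depends on $A$ monotonically and equivariantly, this gives (iii).

For (ii), let $p\in\partial\Ome_A$ be at distance $d>0$ from the convex hull of $\partial A$. There is a cap $B$, disjoint from $\partial A$, with $s_B(p)=d$. If $B\subset A$, then $U_B(p)\le u_A(p)=0$, so $d\le c$. Otherwise the opposite cap $B'$ contains $A$. Then $\overline{\Ome_A}\subset\{s_{B'}\ge c\}$, so $d\le-c$.

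Finally, each point of $A$ has a half-ball neighborhood lying in a single component of $\Ome_A$, and this component is locally constant on $A$. If $A$ is connected, it is the same for all points, and it spans $A$.
\end{proof}

\subsection{Applications}

In $\h^3$, each side of any Jordan curve of $\pinf\h^3$ is connected and admissible. So every Jordan curve, even one of positive area, is the ideal boundary of $\partial\Ome$ for some $f$-extremal domain $\Ome$. If the curve is the limit set of a convex cocompact quasi-Fuchsian group, (ii) and (iii) give an $f$-extremal domain with compact boundary in the quotient manifold.

When $\partial A$ is regular, the Neumann constant can be read as a contact angle at infinity. Mean curvature plays the same role in \cite{HL,To}.

\begin{proposition}
Let $A\subset\R^{n-1}$ be a bounded open set with $C^1$ boundary. Then the singular set of $\partial\Ome_A$ is compact. Moreover, the last component of the outer Euclidean unit normal to $\partial\Ome_A$ tends to $\tanh c$ along $\partial A$.
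\end{proposition}

\begin{proof}
Let $p_j\in\partial\Ome_A$ tend to a point of $\partial A$. Let $g_j$ be the composition of a horizontal translation and a dilation that sends $p_j$ to $(0,\dots,0,1)$. The proof of (ii) shows that $\partial(g_jA)$ contains a point of norm at most $e^{|c|}$. So a subsequence of $g_jA$ converges locally to a half-space $B$ of $\R^{n-1}$, which is a cap.

Every Euclidean ball compactly contained in $B$ eventually lies in $g_jA$, and every one compactly contained in the opposite half-space is eventually disjoint from $g_jA$. Hence both barriers for $g_jA$ converge to $U_B$, and so does $u_A\circ g_j^{-1}$. By (M3), $p_j$ is regular for large $j$, and the normal at $p_j$ converges to that of $\{s_B=c\}$. If $B=\{x_1>0\}$, this hypersurface is $\{x_1=x_n\sinh c\}$, whose outer normal has last component $\tanh c$.
\end{proof}

\section{$f$-extremal epigraphs}\label{sec:epi}

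We first show that star-shaped data produce no singularities, whatever the dimension. The reason is that a positive Jacobi field must be unbounded near a singular point, while the one coming from dilations is bounded. This kind of argument goes back to Hardt and Simon~\cite{HS}, and was brought to one-phase problems in \cite{DJS,ESV}. For harmonic functions in $\R^n$, the regularity of monotone minimizers is due to De Silva and Jerison~\cite{DJ2}.

\begin{lemma}\label{lem:smooth}
Let $a\in(a_-,a_+)$, and let $A$ be admissible, with $0\in A$ and $\lambda A\subset A$ for $0<\lambda<1$. Then $\Ome_A$ is an $f$-extremal domain, star-shaped about $0$, and its boundary is transverse to the rays from $0$.
\end{lemma}

\begin{proof}
Write $u=u_A$ and $\Ome=\Ome_A$. By Theorem~\ref{th:exist}(iii), $u$ is non-increasing along the rays from $0$. So $\Ome$ is star-shaped. It contains a half-ball around $0$, so it is connected.

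Let $X(p)=-p$, which is a Killing field, and let $w=\langle X,\nabla u\rangle\ge0$. By (M1), $w$ is bounded on bounded subsets of $\Ome$. Differentiating the equation gives $\Delta w+bw=0$ in $\Ome$, with $b$ bounded. Since $u<C$ and $u\to C$ at $0$, $w$ is not identically zero. Hence $w>0$ in $\Ome$.

On the regular part of $\partial\Ome$, let $N$ be the inner unit normal. There $\nabla u=aN$ with $a$ constant, so $N$ is an eigenvector of $\nabla^2u$. Since $\langle\nabla_NX,N\rangle=0$, we get
\begin{equation}\label{eq:robin}
\partial_Nw=\frac{\nabla^2u(N,N)}{a}\,w .
\end{equation}
By Hopf's lemma, $w>0$ at regular points, which is the transversality. It remains to exclude singular points. Suppose that $p$ is one, and dilate so that $p_n=1$.

By (M2), there is $\sigma>0$ such that $K_r=\{|x|\le1,\ u_r(x)\ge\sigma\}$ is nonempty for all small $r$. The function $m(r)=\min_{x\in K_r}w(p+rx)$ is positive and bounded. For large $j$, choose $r_j\le1/j$ at which $r^{1/j}m(r)$ is at least half its supremum over $(0,1/j]$. Then
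\begin{equation}\label{eq:m}
m(\lambda r_j)\le2\lambda^{-1/j}m(r_j)\qquad\text{for }0<\lambda\le1.
\end{equation}
Along a subsequence, $u_{r_j}$ converges to a nonflat blow-up $u_0$. Let $\Ome_0$ be the union of the connected cone $\{u_0>0\}$ and the regular part of its boundary. Let $K_0=\{|x|\le1,\ u_0\ge\sigma\}$.

The functions $w(p+r_j\,\cdot)/m(r_j)$ have minimum $1$ on $K_{r_j}$. We use (M3) together with the Harnack inequality, in the interior and for the Robin condition \eqref{eq:robin}. A subsequence then converges to a positive function $w_0$ on $\Ome_0$, which is harmonic for the Euclidean metric. On the regular boundary it satisfies
$$
\partial_Nw_0=-hw_0,\qquad h=-D^2u_0(N,N)/a .
$$
The function $|Du_0|^2\le a^2$ is subharmonic, and it is not constant because $u_0$ is not flat. So $h>0$ by Hopf's lemma.

By \eqref{eq:m} and the homogeneity of $u_0$, the minimum of $w_0$ on $\lambda K_0$ is at most $2$ for every $\lambda\le1$. The problem solved by $w_0$ is invariant under dilations. Hence the Harnack inequality gives
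\begin{equation}\label{eq:bound}
\sup_{0<\lambda\le1}\ \sup_{x\in L}\,w_0(\lambda x)<\infty\qquad\text{for every compact }L\subset\Ome_0 .
\end{equation}

Let $\Gamma=\{u_0>0\}\cap\s^{n-1}$. By (M4), the singular part of $\partial\Gamma$ has codimension greater than $2$ in $\s^{n-1}$, so it has zero capacity. The regular part is nonempty, since $\Gamma$ and its complement both have positive measure. We can thus find a smooth function $\zeta$ on $\s^{n-1}$, vanishing near the singular part, with
$$
\int_\Gamma\zeta^2=1,\qquad \mu:=\int_{\partial\Gamma}h\zeta^2-\int_\Gamma|\nabla_\theta\zeta|^2>0 .
$$
The function $v(t,\theta)=\log w_0(e^t\theta)$ satisfies
$$
v_{tt}+(n-2)v_t+v_t^2=-\Delta_\theta v-|\nabla_\theta v|^2,
$$
and its outer normal derivative on $\partial\Gamma$ is $h$. An integration by parts gives
$$
\int_\Gamma\zeta^2\big(\Delta_\theta v+|\nabla_\theta v|^2\big)=\mu+\int_\Gamma|\zeta\nabla_\theta v-\nabla_\theta\zeta|^2\ge\mu .
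$$
Put $\ell(t)=\int_\Gamma\zeta^2v$ and $y=\ell'$. By the Cauchy--Schwarz inequality,
$$
y'\le-y^2-(n-2)y-\mu\qquad\text{on }\R .
$$
Let $\gamma=\mu/(2n)$. Wherever $y\ge-\gamma$, we have $y'\le-y^2-\mu/2$. So if $y(t_0)\ge-\gamma$, this persists for $t<t_0$, and $y$ blows up backwards in finite time. Therefore $y<-\gamma$ everywhere, and $\ell(t)\to+\infty$ as $t\to-\infty$. This contradicts \eqref{eq:bound} with $L=\overline\Gamma\cap\operatorname{supp}\zeta$.
\end{proof}

The open upper hemisphere $\s^{n-1}_+$ is a totally geodesic hyperplane, and the rays from $0$ are the orbits of the translations along a geodesic normal to it. By an \emph{epigraph} we mean a domain which, in some half-space model, has the form
$$
\{r\theta:\theta\in\s^{n-1}_+,\ 0<r<\Phi(\theta)\},
$$
where $\Phi$ is positive and continuous on the closed hemisphere. If $\varphi=\Phi|_{\s^{n-2}}$, such a domain spans the admissible set
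$$
A_\varphi=\{r\theta:\theta\in\s^{n-2},\ 0\le r<\varphi(\theta)\}.
$$

\begin{theorem}\label{th:epi}
Let $n\ge2$, let $\varphi:\s^{n-2}\to(0,\infty)$ be continuous, and let $a\ge0$. There is an $f$-extremal domain with Neumann constant $a$ spanning $A_\varphi$ if and only if $a\in(a_-,a_+)$. In that case the domain and its solution $u$ are unique, and the domain is an epigraph. Moreover, $u$ is an entire minimizer, invariant under every isometry that preserves $A_\varphi$.
\end{theorem}

\begin{proof}
The condition on $a$ is necessary by Theorem~\ref{th:nec}. Assume it, and let $A=A_\varphi$. By Lemma~\ref{lem:smooth}, $\Ome_A$ is an $f$-extremal domain. It contains a half-ball around $0$ and is bounded in the Euclidean sense. So each ray from $0$ crosses its boundary exactly once, transversally. Thus $\partial\Ome_A$ is the radial graph of a $C^2$ function $\Phi$ on $\s^{n-1}_+$, bounded between two positive constants. Since $\pinf(\partial\Ome_A)=\partial A$, the function $\Phi$ extends continuously by $\varphi$.

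Now let $u$ solve \eqref{oep}, with the same $a$, on any $f$-extremal domain spanning $A$. We have $\lambda\overline A\subset A$ for all $\lambda<1$. So Lemma~\ref{lem:slide} applies in both directions, and gives
$$
u(\cdot/\lambda)\le u_A\qquad\text{and}\qquad u_A(\cdot/\lambda)\le u .
$$
Letting $\lambda\to1$, we obtain $u=u_A$. The last assertions follow from Theorem~\ref{th:exist}.
\end{proof}

So the solutions of \eqref{oep} on epigraphs along a given oriented geodesic are in bijection with $C^0(\s^{n-2},(0,\infty))\times(a_-,a_+)$. This is the counterpart of the results of \cite{GS,RT} on radial graphs of constant mean curvature $H\in(-1,1)$. For $n=2$, every $A_\varphi$ is a cap, and one finds only the equidistant half-planes of~\cite{EFM}. In higher dimensions we have the following.

\begin{corollary}[Failure of the BCN conjecture in $\h^n$]\label{cor:bcn}
Let $n\ge3$, let $f$ satisfy \eqref{h1} and \eqref{h2}, and let $a\in(a_-,a_+)$. There is an infinite dimensional family of $f$-extremal domains $\Ome\subset\h^n$ with Neumann constant $a$, such that $\Ome$ and $\h^n\setminus\overline\Ome$ are diffeomorphic to half-spaces and $\pinf(\partial\Ome)$ is not a round sphere.
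\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:epi} to the functions $\varphi$ for which $A_\varphi$ is not a cap. Two of the resulting domains are congruent only if their sets $A_\varphi$ differ by a M\"obius transformation, and the M\"obius group is finite dimensional.
\end{proof}

\end{document}
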